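# Invertibility conditions for field transformations with any number of fields and derivatives: invertible completions of higher-derivative disformal transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive necessary and sufficient conditions for a smooth field transformation $\phi_i=F_i(x,\psi_a,\partial\psi_a,\dots,\partial^k\psi_a)$ to be locally invertible, for any number $N$ of fields, any order $k$ and any spacetime dimension. They are two rank conditions on one finite Jacobian matrix, and they require no genericity assumption. The inverse contains at most $(N-1)k$ derivatives, and this bound is optimal. For two fields and first derivatives we solve the conditions in terms of two generating functions. We then show that, for $N\ge2$, every perturbative redefinition that is polynomial in derivatives agrees with an exactly invertible transformation to any prescribed order in its expansion parameter. The same holds covariantly for the metric of a scalar-tensor theory, on an open dense set of backgrounds. In particular, the non-invertible transformation $g_{\mu\nu}+\epsilon\,\mathcal E\,\nabla_\mu\nabla_\nu\chi$ can be made invertible there by adding terms of arbitrarily high order in $\epsilon$.

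## 1. Introduction

A change of field variables leaves the physics intact when it can be undone. Without derivatives, a Jacobian determinant decides whether this is possible. With derivatives, recovering the old fields usually means solving differential equations, and the integration data show up as new degrees of freedom. Some degenerate transformations avoid this. They preserve the number of degrees of freedom [3] and have become a standard tool for constructing ghost-free theories.

Babichev, Izumi, Tanahashi and Yamaguchi [1,2] obtained necessary and sufficient invertibility conditions for two fields and first derivatives. For more fields they described an iteration that produces necessary conditions. They left open a criterion for general $N$ and $k$, as well as the general solution of their two-field conditions. By restricting to homogeneous cosmologies, they also proved that the extension

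$$
\tilde g_{\mu\nu}=\mathcal C g_{\mu\nu}+\mathcal D\,\nabla_\mu\chi\nabla_\nu\chi+\mathcal E\,\nabla_\mu\nabla_\nu\chi \tag{1}
$$

of the disformal transformation [4] is not invertible if $\mathcal E\ne0$. Here the coefficients depend on $\chi$ and $X=(\nabla\chi)^2$.

Invertible metric transformations with higher derivatives were later constructed in Refs. [5–7], using sufficient conditions adapted to particular ansätze. The algebraic structure of disformal maps is classified in Ref. [8]. The closest general result we know is due to Ollivier [9]. He proved that a birational differential map of order $k$ in $N$ variables has an inverse of order at most $Nk$, and gave algorithms that decide birationality. That result concerns rational maps at generic points. It does not decide whether a smooth transformation is invertible around a given configuration.

This paper has two aims. The first is to settle the invertibility problem for all $N$ and $k$, at every background and with the optimal order bound (Theorem 1), and to solve the two-field conditions (Theorem 2). The second is to determine how strongly invertibility restricts the perturbative redefinitions used in effective field theory [10]. We find that it imposes no restriction at any finite order, for two or more scalar fields (Theorem 3) and for the metric on generic scalar-tensor backgrounds (Theorem 4).

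Several of our tools have precedents. Rank tests of the kind used here are classical for linear control systems [11]. Counting derivatives is the usual route to order bounds in differential algebra (see Ref. [12]). For linear operators, the value $(N-1)k$ is what Cramer's rule gives with a noncommutative determinant [13]. Approximation by shears follows the strategy of Anick [14] and of Andersén and Lempert [15] for maps without derivatives. The decomposition that makes it work with derivatives, and its covariant version, are new as far as we know.

Section 2 derives the necessary conditions, and section 3 proves that they are sufficient. Section 4 constructs invertible transformations of scalar fields. Section 5 treats the metric, and section 6 discusses the scope of the results. Appendix A proves the decomposition used in sections 4 and 5.

*Notations.* The spacetime dimension is $D$. For a multi-index $\alpha$ we write $\psi_{a,\alpha}=\partial_\alpha\psi_a$, and $j^r\psi$ denotes all derivatives of order at most $r$. Each field has $d_r=\binom{r+D}{D}$ of these. For fixed $n$ and large $r$,

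$$
d_r\sim\frac{r^D}{D!},\qquad d_r-d_{r-n}=\frac{n\,r^{D-1}}{(D-1)!}+o(r^{D-1}). \tag{2}
$$

A *background* $p$ consists of a point $x$ and values of all the $\psi_{a,\alpha}$. By Borel's lemma, some smooth field takes these values. The phrase "near $p$" restricts only finitely many of them.

A *local function* is a smooth function of $x$ and finitely many $\psi_{a,\alpha}$. The symbol $\partial_\mu$ denotes the total derivative, and $\delta$ denotes the differential at fixed $x$. The two commute. At each background, $\delta f$ is a linear form in the independent variations $\delta\psi_{a,\alpha}$.

## 2. Derivation of the necessary conditions

We first define invertibility without any restriction on the order of the inverse. We then bound that order by counting derivatives, which reduces the problem to a finite matrix. The resulting conditions are (I) and (II) in section 2.3.

### 2.1 Setting

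Consider smooth functions

$$
\phi_i=F_i(x,j^{k_i}\psi),\qquad i=1,\dots,N, \tag{3}
$$

of $N$ fields $\psi_a$, and put

$$
k=\max_i k_i,\qquad s=\sum_i k_i-\min_i k_i\le (N-1)k. \tag{4}
$$

Equation (3) and its total derivatives map backgrounds to backgrounds. We call $F$ *invertible at $p$* if there is a smooth transformation $\psi=G(x,\phi,\partial\phi,\dots)$ of some finite order such that $G\circ F=\mathrm{id}$ near $p$ and $F\circ G=\mathrm{id}$ near $F(p)$.

Introduce the matrix

$$
J_r=\left(\frac{\partial\phi_{i,\alpha}}{\partial\psi_{a,\beta}}\right),\qquad |\alpha|\le r,\quad|\beta|\le r+k. \tag{5}
$$

Its $Nd_r$ rows are the forms $\delta\phi_{i,\alpha}$. Let $J'_r$ be the matrix obtained by deleting the $N$ columns with $\beta=0$.

### 2.2 Order of the inverse

Let $F$ be invertible at $p$, and work on a small neighborhood $\mathcal U$ of $p$. The identity $F\circ G=\mathrm{id}$ shows that the forms $\delta\phi_{i,\alpha}$, for all $i$ and $\alpha$, are linearly independent at every background in $\mathcal U$. The identity $G\circ F=\mathrm{id}$ gives the finite sum

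$$
\delta\psi_a=\sum_{i,\alpha}M^\alpha_{ai}\,\delta\phi_{i,\alpha},\qquad M^\alpha_{ai}=\frac{\partial G_a}{\partial\phi_{i,\alpha}}\circ F. \tag{6}
$$

Assign to $\delta\phi_{i,\alpha}$ the weight $|\alpha|+k_i$, and fix $a$. Let $w$ be the largest weight that occurs in Eq. (6) with a coefficient not identically zero on $\mathcal U$. Choose $q\in\mathcal U$ where such a coefficient is nonzero. Then the polynomials

$$
\hat M_i(\xi)=\sum_{|\alpha|=w-k_i}M^\alpha_{ai}(q)\,\xi^\alpha
$$

are not all zero. Differentiating Eq. (6), we find at $q$

$$
\delta\psi_{a,\gamma}=\sum_i\sum_{|\alpha|=w-k_i}M^\alpha_{ai}\,\delta\phi_{i,\alpha+\gamma}+(\text{terms of weight}<w+|\gamma|). \tag{7}
$$

For large $r$, consider the $Nd_r$-dimensional space spanned by all $\delta\psi_{b,\beta}$ with $|\beta|\le r$. It contains two sets of forms:

1. the $\sum_i d_{r-k_i}$ forms $\delta\phi_{i,\alpha}$ of weight at most $r$;
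2. the $d_r-d_{r-w}$ forms $\delta\psi_{a,\gamma}$ with $r-w<|\gamma|\le r$.

These forms are jointly independent at $q$. Indeed, a nontrivial relation would have to involve the second set, say with coefficients $c_\gamma$. Let $\ell$ be the largest $|\gamma|$ with $c_\gamma\neq0$, and put $c(\xi)=\sum_{|\gamma|=\ell}c_\gamma\xi^\gamma$. The weight $w+\ell$ exceeds $r$, so the first set does not contribute at this weight. By Eq. (7), the relation then requires $c(\xi)\hat M_i(\xi)=0$ for all $i$, which is impossible.

Comparing dimensions gives

$$
d_r-d_{r-w}\le\sum_i\left(d_r-d_{r-k_i}\right).
$$

Letting $r\to\infty$ and using Eq. (2), we obtain $w\le\sum_i k_i$. Hence

$$
\frac{\partial G_a}{\partial\phi_{i,\alpha}}=0\qquad\text{for}\quad|\alpha|>\sum_{j\ne i}k_j. \tag{8}
$$

In particular, $G$ has order at most $s$. The conclusion holds throughout the neighborhood, including backgrounds where the rank of the highest-derivative coefficients changes.

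### 2.3 Degeneracy and non-degeneracy conditions

The rows of $J_s$ are independent. By Eqs. (6) and (8), their span contains the $N$ forms $\delta\psi_a$, and these become zero when the columns with $\beta=0$ are deleted. An invertible transformation therefore satisfies

$$
\operatorname{rank}J'_s\le Nd_s-N\quad\text{near }p, \tag{I}
$$

$$
\operatorname{rank}J_s=Nd_s\quad\text{at }p. \tag{II}
$$

The degeneracy condition (I) says that certain minors vanish identically. The non-degeneracy condition (II) says that one minor is nonzero at $p$.

## 3. Sufficiency of the invertibility conditions

We now assume (I) and (II). We first construct a left inverse, and then show that it is also a right inverse.

### 3.1 Construction of a left inverse

By continuity, (II) holds near $p$. The finite-dimensional map

$$
\Phi:(x,j^{s+k}\psi)\longmapsto(x,j^s\phi)
$$

is therefore a submersion.

Deleting the columns with $\beta=0$ is a linear map on the row space of $J_s$. Its kernel is the intersection of that row space with the span of the $\delta\psi_a$. By (I) and (II), the kernel has dimension at least $N$. Thus every $\delta\psi_a$ lies in the row space.

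It follows that $\psi_a$ is locally constant on the fibers of $\Phi$. There are then smooth functions $G_a$ with

$$
\psi_a=G_a(x,j^s\phi), \tag{9}
$$

which means that $G\circ F=\mathrm{id}$ near $p$.

### 3.2 The left inverse is a right inverse

Write the linearizations as $\delta\phi=L\,\delta\psi$ and $\delta\psi=M\,\delta\phi$. Here $L$ and $M$ are matrix differential operators whose coefficients are local functions, and $ML=1$. The operator $R=LM-1$ satisfies $RL=0$, so each of its rows is a linear identity among the $\delta\phi_{i,\alpha}$.

Suppose that some row of $R$ is not identically zero. Let $e$ be its order, and choose a background where a coefficient of order $e$ is nonzero. Apply $\partial_\gamma$ with $|\gamma|\le r-e$ to the identity. This gives $d_{r-e}$ relations among the $Nd_r$ forms $\delta\phi_{i,\alpha}$ with $|\alpha|\le r$. The relations are independent, because their highest-order parts are $\xi^\gamma$ times a fixed nonzero polynomial vector.

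On the other hand, by Eq. (9) these forms span all $\delta\psi_{a,\beta}$ with $|\beta|\le r-s$. Hence

$$
Nd_r-d_{r-e}\ge Nd_{r-s}.
$$

This contradicts Eq. (2) for large $r$. We conclude that $LM=1$.

Any finite set of values of the $\delta\phi_{i,\alpha}$ can now be realized: take a polynomial $\eta(x)$ with these derivatives and set $\delta\psi=M\eta$. Thus every $J_r$ has full row rank. In particular, the values of $(x,j^{s+k}\phi)$ attained near $p$ fill an open set. The function $F\circ G$ depends only on these variables, and $F\circ G\circ F=F$. Therefore $F\circ G=\mathrm{id}$ near $F(p)$.

We have proved the following result.

**Theorem 1.** *The transformation (3) is invertible at $p$ if and only if (I) and (II) hold. The inverse then satisfies Eq. (8), and so has order at most $s\le(N-1)k$.*

The bound is optimal. For

$$
\phi_1=\psi_1,\qquad\phi_i=\psi_i+\partial_1^{k_i}\psi_{i-1}\quad(i=2,\dots,N),
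$$

the expression for $\psi_N$ contains $\pm\partial_1^{k_2+\dots+k_N}\phi_1$.

For $k=0$, Theorem 1 is the inverse function theorem. For $N=1$, it excludes derivatives of every order. The proof also gives a way to compute $G$. Select a nonzero maximal minor of $J_s$, freeze the variables outside that minor, and solve the $Nd_s$ equations for the remaining ones.

Parameters and untransformed fields may be included. They and their derivatives are then treated like $x$, as arguments that $\delta$ does not vary, and the proofs are unchanged. For example, take a transformation of a four-dimensional metric that involves first derivatives of the metric and any derivatives of a fixed scalar. Its invertibility is decided by $J_9$ and $J_9'$.

## 4. Examples of invertible transformations

We first find the general solution for two fields and first derivatives, for which Ref. [2] gave three families of examples. We then construct enough invertible transformations to match any polynomial perturbative redefinition.

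### 4.1 General solution for two fields and first derivatives

Let $N=2$ and $k=1$. Given functions $H(x,\psi,\phi)$ and $K(x,\psi,\phi,P_\mu)$, define

$$
\hat K=K\big(x,\psi,\phi,\;H_{\psi_a}\partial_\mu\psi_a\big),\qquad
\check K=K\big(x,\psi,\phi,\;-H_{x^\mu}-H_{\phi_i}\partial_\mu\phi_i\big). \tag{10}
$$

Subscripts on $H$ and $K$ denote partial derivatives. Implicit equations of this kind go back to Lie's construction of contact transformations, and have been used to produce higher-order transformations in Ref. [16]. We show that they give all solutions in the present case.

**Theorem 2.** *Suppose that $A^\mu_{ia}=\partial F_i/\partial\psi_{a,\mu}$ is not zero at $p$. Then $F$ is invertible at $p$ if and only if, near $p$, it is the solution $\phi$ of $H=\hat K=0$ for some smooth $H$ and $K$ satisfying*

$$
\det\frac{\partial(H,\hat K)}{\partial(\phi_1,\phi_2)}\ne0,\qquad
\det\frac{\partial(H,\check K)}{\partial(\psi_1,\psi_2)}\ne0 \tag{11}
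$$

*at $p$. The inverse is the solution $\psi$ of $H=\check K=0$.*

*Sufficiency.* If two field configurations satisfy $H=0$, the total derivative of this equation gives $\hat K=\check K$. By Eq. (11), the first system determines $\phi$ from $(x,j^1\psi)$, and the second determines $\psi$ from $(x,j^1\phi)$. Uniqueness in the implicit function theorem makes the two maps inverse to each other.

*Necessity.* By Theorem 1, $G$ is of first order. Put $\tilde A^\mu=\partial G/\partial\phi_{,\mu}$, and write $A(\xi)=A^\mu\xi_\mu$ and $\tilde A(\xi)=\tilde A^\mu\xi_\mu$. The following argument applies at each background near $p$.

If $\tilde A$ vanished, the planes spanned by the $\delta\psi_a$ and by the $\delta\phi_i$ would coincide, and $A$ would vanish too. So both are nonzero. The second-order terms of $LM=ML=1$ give $A(\xi)\tilde A(\xi)=\tilde A(\xi)A(\xi)=0$. For generic $\xi$, both matrices therefore have rank one, and the image of each is the kernel of the other.

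A linear space of matrices of rank at most one has a common image or a common kernel. Hence at least one of $A(\xi)$ and $\tilde A(\xi)$ has an image independent of $\xi$. For $A$, this property means that some combination $n_i\delta\phi_i\neq0$ contains no $\delta\psi_{a,\mu}$. Equivalently, the two planes meet in a line. The latter statement is symmetric in $\psi$ and $\phi$, so both images are independent of $\xi$.

Let the line be spanned by $n_i\delta\phi_i=U_a\delta\psi_a$. Then $U$ annihilates the image of $\tilde A(\xi)$, which is the kernel of $A(\xi)$. Thus

$$
A^\mu_{ia}=a^\mu V_iU_a,\qquad n_iV_i=0,\qquad n_i\frac{\partial F_i}{\partial\psi_a}=U_a. \tag{12}
$$

This recovers the degeneracy conditions of Ref. [2].

By Eq. (12), the map $(x,j^1\psi)\mapsto(x,\psi,\phi)$ has constant rank $D+3$. Its image is a hypersurface $\Sigma$, which we write as $H=0$. The relation $\delta H=0$ must be the one found above. Therefore $H_\psi$ is a nonzero multiple of $U$, and $H_\phi\neq0$.

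The graph $\Gamma$ of $F$ is a hypersurface in $\Sigma\times\mathbb R^{2D}$, where the second factor carries the variables $\psi_{a,\mu}$. Replacing these variables by $P_\mu=H_{\psi_a}\psi_{a,\mu}$ defines a submersion onto $\Sigma\times\mathbb R^D$. By Eq. (12), its fibers are tangent to $\Gamma$ at every point of $\Gamma$. Hence $\Gamma$ is locally the preimage of a regular hypersurface $K=0$. We extend $K$ smoothly off $\Sigma$.

The functions $H$ and $\hat K$ have independent differentials and define a graph over $(x,j^1\psi)$. This gives the first inequality in Eq. (11). Also $K_P\ne0$, since $A\ne0$.

If the second determinant vanished, some nontrivial combination $\lambda_1\delta H+\lambda_2\delta\check K$ would contain no $\delta\psi_a$. It would be a relation among the independent forms $\delta\phi_i$ and $\delta\phi_{i,\mu}$. The coefficient of $\delta\phi_{i,\mu}$ is $-\lambda_2K_{P_\mu}H_{\phi_i}$, so $\lambda_2=0$. Then $\lambda_1H_\phi=0$ gives $\lambda_1=0$, a contradiction. ∎

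For example, $H=\psi_a\phi_a-1$ and $K=P^\mu P_\mu-1$ define a Lorentz-invariant transformation whose inverse has the same form.

### 4.2 Shears

Let $\mathcal P$ be the ring of local functions that are polynomial in the derivatives $\psi_{a,\alpha}$ with $|\alpha|\ge1$, with coefficients smooth in $(x,\psi)$.

By a *family* we mean a transformation that is smooth in a parameter $\epsilon$ and in a fixed finite set of derivatives, and equals the identity at $\epsilon=0$. It is an *invertible family* if it has an inverse of the same kind. It is then invertible at $p$ for every sufficiently small $\epsilon$.

Choose vectors $t_a(x)$ and $V_a(x)$ with $t\cdot V=0$. Let $h$ be a polynomial in the single field $t\cdot\psi$ and its derivatives, and let $c(x,\psi)$ be smooth. We call

$$
\phi_a=\psi_a+\epsilon\,c(x,\psi)\,h[t\cdot\psi]\,V_a(x) \tag{13}
$$

a *shear*, with generator $c\,h\,V$. Linear examples with constant $t$ appear in Ref. [17].

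Since $t\cdot\phi=t\cdot\psi$, we may replace $h[t\cdot\psi]$ by $h[t\cdot\phi]$. Equation (13) then contains no derivatives of $\psi$, and the implicit function theorem solves it for small $\epsilon$. Conversely, this solution satisfies $t\cdot\psi=t\cdot\phi$, so it solves the original equation. Every shear is thus an invertible family.

The dependence of $t$ on $x$ gives shears the following property, proved in Appendix A.

**Lemma 1.** *If $N\ge2$, every $Q\in\mathcal P^N$ is a finite sum of shear generators.*

For example, in one dimension,

$$
\begin{pmatrix}\dot\psi_1\\0\end{pmatrix}
=\frac14\sum_{\lambda=\pm1}\lambda\left[\partial^2(\lambda x\psi_1+\psi_2)\begin{pmatrix}1\\-\lambda x\end{pmatrix}-x\,\partial^2(\lambda\psi_1+\psi_2)\begin{pmatrix}1\\-\lambda\end{pmatrix}\right]. \tag{14}
$$

The transformation $\phi_1=\psi_1+\epsilon\dot\psi_1$, $\phi_2=\psi_2$ is not invertible. Nevertheless, a product of four shears reproduces it up to $O(\epsilon^2)$.

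### 4.3 Completion of perturbative redefinitions

**Theorem 3.** *Let $N\ge2$ and $Q_1,\dots,Q_m\in\mathcal P^N$. Around any background there is an invertible family, a finite product of shears, such that*

$$
\phi=\psi+\epsilon Q_1+\dots+\epsilon^mQ_m+O(\epsilon^{m+1}). \tag{15}
$$

*Proof.* The ring $\mathcal P$ is closed under total derivatives and under partial derivatives with respect to its arguments. Formal series $\psi+O(\epsilon)$ with coefficients in $\mathcal P$ therefore form a group under composition.

Start from the identity, and suppose that a product of shears matches Eq. (15) through order $\epsilon^{n-1}$. The missing term at the next order is $\epsilon^nQ$, with $Q\in\mathcal P^N$. Decompose $Q$ by Lemma 1, and compose with the corresponding shears, each with parameter $\epsilon^n$. This adds $\epsilon^nQ$ and leaves lower orders unchanged. The construction ends after $m$ steps. ∎

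Three features of this result cannot be removed.

- **At least two fields are needed.** For $N=1$, Theorem 1 forbids derivatives.
- **The derivative order must grow with $m$.** If $\phi_1=\psi_1+\epsilon\dot\psi_1+O(\epsilon^{m+1})$, the inverse contains $(-\epsilon\partial)^m\phi_1$. Theorem 1 then gives $k\ge m/(N-1)$.
- **Explicit coordinates are needed in general.** On a constant background, a translation-invariant family has a linearization $L$ with constant coefficients. Invertibility forces $\det L(\xi)$ to have no complex zero, and so to be independent of $\xi$. The redefinition generated by Eq. (14) instead gives $\det L=1+\epsilon\xi+O(\epsilon^2)$.

In gravity the fields themselves can supply the coordinates, and no covariance is lost.

## 5. Invertible completion of disformal transformations with higher derivatives

We now consider a Lorentzian metric and a scalar $\chi$ in $D\ge2$ dimensions. We first replace them by unconstrained scalar fields, and then apply the construction of section 4.

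### 5.1 Unconstrained scalar variables

Using scalars as intrinsic coordinates is an old idea [18]. In general, the metric components in such coordinates obey differential constraints. The following choice makes those constraints algebraic:

$$
y^0=\chi,\qquad y^{A+1}=\nabla^\mu\chi\,\nabla_\mu y^A\quad(A=0,\dots,D-1). \tag{16}
$$

Thus $y^1=X$ and $y^2=Y\equiv\nabla^\mu\chi\nabla_\mu X$. We call a background *generic* if

$$
\det\left(\partial_\mu y^A\right)_{A=0,\dots,D-1}\ne0. \tag{17}
$$

Then $y=(y^0,\dots,y^{D-1})$ are coordinates. The scalars $g^{AB}=\nabla^\mu y^A\nabla_\mu y^B$ satisfy $g^{0A}=y^{A+1}$. Collect the remaining data into

$$
u=\big(y^D,\ g^{AB}\ \text{with}\ 1\le A\le B\le D-1\big).
$$

There are $1+D(D-1)/2\ge2$ fields $u$, which is seven in four dimensions. The matrix $g^{AB}$ is an explicit function of $(y,u)$. Writing $g_{AB}$ for its inverse, we have

$$
\chi=y^0,\qquad g_{\mu\nu}=g_{AB}(y,u)\,\partial_\mu y^A\partial_\nu y^B. \tag{18}
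$$

Conversely, take arbitrary scalars $(y,u)$ satisfying Eq. (17), with $g^{AB}(y,u)$ Lorentzian, and define $(g,\chi)$ by Eq. (18). Then $\nabla^\mu\chi\nabla_\mu y^A=g^{0A}=y^{A+1}$. The recursion (16) returns the original $y$, and the metric components return the original $u$. Hence $(g,\chi)\leftrightarrow(y,u)$ is a covariant invertible transformation.

This also shows that generic backgrounds exist. The determinant (17) is a polynomial in $g^{\mu\nu}$, $\chi$ and their derivatives, so generic backgrounds form an open dense set.

From now on, $\mathcal P$ denotes the ring of section 4.2 with $(x,\psi)$ replaced by $(y,u)$. Its elements are spacetime scalars. We call a tensor *admissible* if its components in the coordinates $y$ belong to $\mathcal P$.

Both $g_{AB}$ and $g^{AB}$ are admissible, and covariant differentiation preserves admissibility. So every tensor built polynomially from the metric, its inverse, the curvature, $\nabla\chi$ and their covariant derivatives is admissible. Its coefficients may be arbitrary smooth functions of $\chi$, $X$, $Y$ and $(\nabla X)^2=g^{11}$.

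### 5.2 Completion of metric transformations

**Theorem 4.** *Let $Q^{(1)},\dots,Q^{(m)}$ be admissible symmetric tensors. Around any generic background there is a covariant invertible family $g\mapsto\tilde g$, with parameter $\tau$ and with $\chi$ unchanged, such that*

$$
\tilde g_{\mu\nu}=g_{\mu\nu}+\sum_{n=1}^m\epsilon^nQ^{(n)}_{\mu\nu}+O(\epsilon^{m+1}),\qquad\epsilon=\tau^2. \tag{19}
$$

*Proof.* We transform the scalars $z=(y^1,\dots,y^{D-1},u)$, keeping $y^0$ and the spacetime point fixed.

Consider formal series $\tilde z=z+O(\tau)$ with coefficients in $\mathcal P$. The derivatives $\partial/\partial\tilde y^A$ follow from the $\partial/\partial y^B$ by inverting the matrix $\partial\tilde y/\partial y=1+O(\tau)$. The expansion of that inverse has coefficients in $\mathcal P$. These series therefore again form a group.

By Eq. (16) and the definition of $u$, the desired metric $g+\sum_n\tau^{2n}Q^{(n)}$ induces such a series, with no term linear in $\tau$. By Eq. (18), it suffices to match this series through order $\tau^{2m+1}$. We use the induction of Theorem 3. It requires, for each $n\ge2$ and each $Z$ with components in $\mathcal P$, a covariant invertible family

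$$
\tilde z=z+\tau^nZ+O(\tau^{n+1}) \tag{20}
$$

whose Taylor coefficients all lie in $\mathcal P$. Composition adds the leading terms, so the components of $Z$ can be treated separately.

*Components along $u$.* Apply Lemma 1 to the fields $u(y)$, and compose the resulting shears with parameter $\tau^n$. These shears keep $y$ fixed. They are covariant, because they involve only $y$, $u$ and derivatives of $u$ with respect to $y$.

*Components along $y^C$, with $1\le C\le D-1$.* Let the desired component be $f\in\mathcal P$. By the previous case there is an invertible family $S_\sigma$ that keeps $y$ fixed and sends $u_1\mapsto u_1+\sigma f+O(\sigma^2)$. Let $B_\tau$ send $y^C\mapsto y^C+\tau u_1$ and fix all the other scalars. Its inverse is $B_{-\tau}$. Define

$$
T_{\sigma,\tau}=B_{-\tau}\circ S_\sigma^{-1}\circ B_\tau\circ S_\sigma ,
$$

where the rightmost map acts first.

The map $B_\tau$ adds $\tau\big(u_1+\sigma f+O(\sigma^2)\big)$ to $y^C$. After $S_\sigma^{-1}$ has acted, the field $u_1$ equals its original value whenever $\sigma=0$ or $\tau=0$. The last map therefore subtracts $\tau\big(u_1+O(\sigma\tau)\big)$ from $y^C$. Since $T_{\sigma,\tau}$ is the identity when either parameter vanishes, we obtain

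$$
y^C\mapsto y^C+\sigma\tau f+O(\sigma^2\tau,\sigma\tau^2),\qquad
u\mapsto u+\sigma\tau\eta+O(\sigma^2\tau,\sigma\tau^2),
$$

where $\eta$ has components in $\mathcal P$. The other $y^A$ are unchanged.

Set $\sigma=\tau^{n-1}$. For $n\ge2$ the remainders are $O(\tau^{n+1})$. The term $\tau^n\eta$ is removed by shears, as in the first case. This establishes Eq. (20).

Only finitely many factors are used. Each is covariant, invertible, and equal to the identity at $\tau=0$. Their product is therefore defined and invertible near the chosen background for small $\tau$. ∎

Taking $Q^{(1)}_{\mu\nu}=\mathcal E(\chi,X)\nabla_\mu\nabla_\nu\chi$, we obtain for every $m$ an exactly invertible covariant transformation

$$
\tilde g_{\mu\nu}=g_{\mu\nu}+\epsilon\,\mathcal E\,\nabla_\mu\nabla_\nu\chi+O(\epsilon^{m+1}). \tag{21}
$$

The same conclusion holds for Eq. (1), with $\mathcal E$ replaced by $\epsilon\mathcal E$, whenever its first two terms define an invertible transformation. To see this, compose Eq. (1) with the inverse of that transformation, which involves no derivatives of the metric. The result has an admissible expansion, so we can apply Theorem 4 and then compose back.

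Equation (21) gives $\tilde X=X-\tfrac12\epsilon\mathcal EY+O(\epsilon^2)$. It therefore lies outside the classes of Refs. [5,6], which require $\tilde X$ to depend only on $\chi$ and $X$. It is consistent with the no-go theorem of Ref. [2], which concerns the exact three-term expression and uses homogeneous backgrounds, where Eq. (17) fails.

## 6. Discussions

We have shown that local invertibility is decided by conditions (I) and (II), for every number of fields, derivative order and dimension. This extends the two-field, first-derivative criterion of Refs. [1,2]. It also replaces the bound $Nk$ known for birational maps [9] by the optimal bound $(N-1)k$, valid for smooth transformations at every background. For two fields and first derivatives, Theorem 2 gives all solutions around backgrounds where the derivatives enter the linearization.

Theorems 3 and 4 show that non-invertibility cannot be detected from finitely many orders of a polynomial perturbative expansion, under their stated hypotheses. For a covariant action $S$, the action $S[\tilde g,\chi]$ built from Eq. (19) is locally equivalent to $S$ [3]. Through order $\epsilon^m$, it agrees with the higher-derivative action obtained from the truncated redefinition. Any extra modes introduced by that truncation can thus be removed by corrections of arbitrarily high order.

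These statements are local in the space of configurations, and we have not bounded the allowed range of $\epsilon$. The metric construction does not cover backgrounds with a Killing vector that preserves $\chi$, since Eq. (17) fails there. The equivalence of theories also requires transforming the metric in the matter action. Two problems remain open here: characterizing which completions stay regular on symmetric backgrounds, and solving (I) explicitly for more fields or higher derivatives.

## Appendix A. Decomposition into shears

To prove Lemma 1, it suffices to treat

$$
Q=c(x,\psi)\,\Pi\,e_a,\qquad\Pi=\prod_{l=1}^q\psi_{a_l,\alpha_l},
$$

where $e_a$ is a unit vector in field space and $q\ge0$. Choose $b\ne a$ and a positive integer $R$ larger than every $|\alpha_l|$. Put $\beta_l=(lR,0,\dots,0)$. For any functions $t(x)$,

$$
\Theta[t]=(t_be_a-t_ae_b)\prod_{l=1}^q\partial_{\alpha_l+\beta_l}(t\cdot\psi)
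$$

is a shear generator. Regard it as a polynomial of degree $q+1$ in the components of $t$ and their derivatives.

We compute the coefficient of the monomial

$$
\mathfrak m=t_b\prod_{l=1}^qt_{a_l,\beta_l}.
$$

The first factor of $\Theta$ must supply $t_b$, the only undifferentiated variable in $\mathfrak m$. Each of the other factors supplies one of the distinct variables $t_{a_l,\beta_l}$. By the Leibniz rule, the $l$-th factor can supply $t_{a_{l'},\beta_{l'}}$ only if $\beta_{l'}\le\alpha_l+\beta_l$ componentwise. Our choice of $R$ then gives $l'\le l$. The only permutation with this property is the identity. The coefficient of $\mathfrak m$ is therefore

$$
\kappa\,\Pi\,e_a,\qquad\kappa=\prod_{l=1}^q\binom{\alpha_l+\beta_l}{\beta_l}>0. \tag{A1}
$$

It remains to extract this coefficient using finitely many functions $t$. Let $\rho$ be the highest order of a derivative of $t$ in $\Theta$. Let $\mathcal V$ be the finite-dimensional space of $N$-tuples of polynomials in $x$ of degree at most $\rho$. Choose points $t^{(1)},\dots,t^{(n)}\in\mathcal V$ on which Lagrange interpolation by polynomials of degree at most $q+1$ on $\mathcal V$ is uniquely solvable.

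For every $x$, the map $t\mapsto j^\rho t(x)$ is a linear isomorphism from $\mathcal V$ onto the space of derivative values. The points $j^\rho t^{(\nu)}(x)$ are thus again an interpolation set. By Cramer's rule there are smooth functions $\lambda_\nu(x)$ such that, for every polynomial $f$ of degree at most $q+1$ in $j^\rho t$, the coefficient of $\mathfrak m$ in $f$ equals $\sum_\nu\lambda_\nu(x)f\big(j^\rho t^{(\nu)}(x)\big)$.

Applying this to $\Theta$ and using Eq. (A1), we find

$$
Q=\sum_{\nu=1}^n\frac{c(x,\psi)\lambda_\nu(x)}{\kappa}\,\Theta[t^{(\nu)}].
$$

Each summand is a shear generator. ∎
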